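\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Ga{\Gamma}
\def\Si{\Sigma}
\def\al{\alpha}
\def\la{\lambda}
\def\ep{\varepsilon}
\def\sm{\smallsetminus}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cO{\mathcal O}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Regularizing $\Gamma_1$-structures by surgery]
{Regularizing $\Gamma_1$-structures on 3-manifolds by surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Refining Thurston's regularization theorem, Laudenbach and Meigniez proved
that each co-orientable $\Ga_1$-structure of class $C^r$, $r\geq 1$, on a
closed 3-manifold is homotopic to an open book foliation modified by
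suspension. We give a shorter proof. It uses no Morse singularities and no
existence theorem for open books, and its homotopies are given by formulas.
All regularity classes are treated at once, and the manifold need not be
orientable.
\end{abstract}

\maketitle

\section{Introduction}

Once its normal bundle is trivialized, a co-orientable
{\it $\Ga_1$-structure} $\xi$ on a smooth manifold $M$ is the germ along
$M\times\{0\}\subset M\times\R$ of a codimension-one foliation $\cF$
transverse to the vertical lines $\{x\}\times\R$ (Haefliger \cite{haef}).
Locally, the leaves are the graphs of the functions $x\mapsto\ell_x(v)$, where
$\ell_x$ is an increasing embedding of an interval into $\R$. We speak of a
$\Ga_1^r$-structure when the $\ell_x$ are $C^r$ embeddings depending smoothly
on $x$. Throughout, $1\leq r\leq\infty$, and we also allow $r=1+bv$ (class
$C^1$, with a derivative of bounded variation). If $\cF$ is transverse to
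$M\times\{0\}$, it cuts out a foliation of $M$, and $\xi$ is called
{\it regular}. Two structures are {\it homotopic} if they are the two ends of a
structure of the same class on $M\times[0,1]$.

\begin{thm}\label{reg}
On a closed 3-manifold, orientable or not, any $\Ga_1^r$-structure with trivial
normal bundle is homotopic to a regular $\Ga_1^r$-structure.
\end{thm}

Regularization is due to W. Thurston \cite{thurston}, whose argument relies on
J. Mather's homology equivalence \cite{mather}. F. Laudenbach and G. Meigniez
\cite{lm1} proved theorem \ref{reg} without that equivalence. Their later paper
\cite{lm2} includes twisted normal bundles, and refers back to \cite{lm1} for
the simpler arguments available in the co-orientable case. Dimensions four and
higher are treated in \cite{meigniez}. Recently S. Shi and Y. Zou \cite{sz}
built foliations from Heegaard diagrams by sutured decompositions, without
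prescribing the homotopy class of the $\Ga_1$-structure.

The foliations found in \cite{lm1} are of a special kind. An {\it open book} on
$M$ is a link $B$, the {\it binding}, together with a fibration
$p:M\sm B\to S^1$ which is the angular coordinate of $D^2$ in some tube
$B\times D^2$. The closures of the fibers are the {\it pages}. To get an
{\it open book foliation} $\cO$, put a Reeb component along each component of
$B$, surround it by a layer of toric leaves, and let the pages spiral towards
this layer. Formulas are given in section \ref{homotopy}.

Let $K$ be a compact surface and $N=K\times[-2,2]$, with last coordinate $t$.
By a {\it suspension foliation} we mean a foliation $\cS$ of $N$ which is
transverse to the segments $\{y\}\times[-2,2]$ and is {\it horizontal}, that
is, given by $dt=0$, near $\partial N$. It is the suspension of its holonomy
$\pi_1(K)\to{\rm Diff}^r_c(]-2,2[)$, which is trivial on the boundary loops.
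Suppose that $N$ is embedded in $M$, away from the tube, so that each
$K\times\{t\}$ lies in a leaf of $\cO$. Replacing $\cO\vert N$ by $\cS$ gives
an {\it open book foliation modified by suspension}. We prove the following
theorem of \cite{lm1}, which contains theorem \ref{reg}.

\begin{thm}\label{model}
On a closed 3-manifold, orientable or not, each homotopy class of co-orientable
$\Ga_1^r$-structures contains an open book foliation modified by suspension.
\end{thm}

We keep the three-step plan of \cite{lm1} and give a new argument for each
step. In section \ref{tsuboi}, the structure is concentrated in a suspension
over a punctured Heegaard surface $K$. In \cite{lm1} this requires a Morse
position, a gradient flow, and a separate discussion for $r<2$. Here one convex
combination does the work. In section \ref{surgery}, the surface $K$ is put in
a page of an open book. In \cite{lm1} this is done by adapting the proof of
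E. Giroux's theorem on essential surfaces \cite{giroux}. Here we perform
surgery on a trivial open book. In section \ref{homotopy}, the final homotopy
is obtained by a radial contraction in $\R^3$. The complements in
\cite[sections 6 and 7]{lm1}, on plane fields and on twisted normal bundles,
are separate statements which we do not reprove.

Besides isotopy extension and the uniqueness of collars and tubular
neighborhoods, we use three textbook facts (see \cite[chapter 2]{hempel} and
\cite[chapter 8]{hirsch}). We may and do assume that $M$ is connected.
\begin{itemize}
\item[(F1)] Thickening the simplices of a fine triangulation decomposes $M$
into arbitrarily small handles, those of equal index being disjoint. The
handles of index $\leq 1$ and those of index $\geq 2$ form the two handlebodies
of a Heegaard splitting.
\item[(F2)] A handlebody is determined up to diffeomorphism by its genus and
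its orientability. An orientable one has an orientation-reversing
diffeomorphism.
\item[(F3)] Two embeddings of a disk in a closed connected surface are ambient
isotopic, provided that they induce the same orientation if the surface is
orientable.
\end{itemize}

\section{Tsuboi's form}\label{tsuboi}

All our structures and homotopies come from two operations.

\smallskip
\noindent{\it Pull-back.} Let $V$ be a manifold and let $\cG$ be a
codimension-one foliation of an open set $Y\subset V\times\R$, transverse to
the vertical lines and of class $C^r$ in the above sense. Let
$\Phi=(\phi,f):M\to Y$ be smooth. Near $M\times\{0\}$, the map
$$(x,z)\longmapsto\bigl(\phi(x),f(x)+z\bigr)$$
is transverse to $\cG$, and pulls it back to a $\Ga_1^r$-structure $\Phi^*\cG$.
Where $\Phi$ itself is transverse to $\cG$, this structure is regular and cuts
out the usual pulled-back foliation. A smooth homotopy of $\Phi$ in $Y$ gives a
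homotopy of $\Phi^*\cG$. When $\cG$ is horizontal we obtain the structure whose
leaves are $f(x)+z={\rm const}$. We denote it by $\cE(f)$.

\smallskip
\noindent{\it Insertion.} Let $N=K\times[-2,2]\subset M$ carry a suspension
foliation $\cS$, horizontal off a compact set $N_0\subset\Int N$. If a
structure $\xi$ equals $\cE(t)$ near $N_0$, let $\xi[\cS]$ be the structure
equal to ${\rm id}^*\cS$ near $N_0$ and to $\xi$ off $N_0$. Applied to a
homotopy of $\xi$ which is stationary near $N_0$, the same operation gives a
homotopy of $\xi[\cS]$.

\smallskip
The next statement is a variant of a normal form which \cite{lm1} attributes to
T. Tsuboi.

\begin{prop}\label{form}
Given a co-orientable $\Ga_1^r$-structure $\xi$ on $M$, there is a Heegaard
surface $\Si$ with the following property. Take any disk $D\subset\Si$ and any
collar $\Si\times[-3,3]\subset M$ of $\Si=\Si\times\{0\}$, and set
$$K=\Si\sm\Int D,\qquad N=K\times[-2,2].$$
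Then $\xi$ is homotopic to $\cE(f)[\cS]$, for some $C^r$ suspension foliation
$\cS$ of $N$ and some smooth function $f:M\to\R$ equal to $t$ on $N$.
\end{prop}

As in \cite{lm1}, we extend $\cF$ upwards over one handlebody and downwards
over the other. The difference is that our two handlebodies touch. One can then
climb from one to the other along the vertical wall $\Si\times\R$, which is
automatically transverse to the foliation.

\begin{proof}
After rescaling the fibers, $\cF$ is defined near $M\times[-1,1]$. Fix a
Riemannian metric on $M$. For nearby points $x,y$, let $h_{xy}:[-1,1]\to\R$ be
the holonomy of $\cF$ from the fiber of $y$ to the fiber of $x$, over the
shortest geodesic. In a foliation box it reads $\ell_x\circ\ell_y^{-1}$. By
compactness, $h_{xy}$ therefore tends to the identity in the $C^1$ topology,
uniformly as $d(x,y)\to0$. For the same reason $h_{xy}\circ h_{yw}=h_{xw}$,
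where both sides are defined, if the three points are close enough.

Let $G$ be the group of increasing $C^r$ diffeomorphisms of $\R$ supported in
$[-1,1]$. It is a convex set of functions. Choose a smooth function $\chi$ with
support in $]-1,1[$, equal to $1$ on $[-\frac34,\frac34]$, and put
$$g_{xy}(z)=z+\chi(z)\bigl(h_{xy}(z)-z\bigr).$$
There is $\delta>0$ such that, for points $x,y,w$ at mutual distances
$<\delta$:
\begin{itemize}
\item[(a)] $g_{xy}$ belongs to $G$ and moves each point by less than $\frac14$;
\item[(b)] $g_{xy}\circ g_{yw}=g_{xw}=h_{xw}$ on $[-\frac12,\frac12]$.
\end{itemize}

\begin{lemma}\label{extend}
Let $U=U_0\cup U_1$, where $U_0$ and $U_1$ are open sets of $M$ whose components
have diameter $<\delta/2$. Then $U\times\R$ has a $C^r$ foliation, transverse
to the vertical lines, which equals $\cF$ for $\vert z\vert<\frac14$ and is
horizontal for $\vert z\vert>1$.
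\end{lemma}

\begin{proof}
Mark a point in each component of $U_0$ and of $U_1$. Write $a=a(x)$, resp.\
$b=b(x)$, for the marked point of the component of $U_0$, resp.\ $U_1$, which
contains $x$. Let $\la_0+\la_1=1$ be a smooth partition of unity on $U$
subordinate to $U_0,U_1$. For $x\in U_0$ set
$$F_x=\la_0(x)\,g_{xa}+\la_1(x)\,g_{xb}\circ g_{ba},$$
the second term being zero if $x\notin U_1$. By convexity $F_x\in G$, so the
graphs of the functions $x\mapsto F_x(v)$, $v\in\R$, foliate $U_0\times\R$.
Over the open set $U\sm\supp\la_0\subset U_1$, take instead the graphs of the
functions $x\mapsto g_{xb}(v)$. These two open sets cover $U$. On their
intersection $F_x=g_{xb}\circ g_{ba}$, and $g_{ba}$ is locally independent of
$x$. Hence the two foliations agree there.

The graphs with $\vert v\vert\geq1$ are horizontal. Those with
$\vert v\vert\leq\frac12$ are tangent to $\cF$ by (b), and they cover the
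region $\vert z\vert<\frac14$ by (a).
\end{proof}

Take a splitting $M=H_-\cup_\Si H_+$ as in (F1), with handles of diameter
$<\delta/2$. Each of $H_\pm$ is the union of two families of disjoint handles,
so lemma \ref{extend} applies to an open neighborhood $U_\pm$ of it. Together
with $\cF$, the two resulting foliations define a foliation $\widehat\cF$ of
$$W=\bigl(U_-\times\,]-\infty,0[\bigr)\cup
\bigl(M\times\,]-\tfrac14,\tfrac14[\bigr)\cup
\bigl(U_+\times\,]0,+\infty[\bigr).$$

Now let the disk and the collar be given, and name the handlebodies so that
$t\geq0$ in $H_+$. Choose the following smooth data:
\begin{itemize}
\item a function $f$ on $M$, equal to $t$ on $\Si\times[-2,2]$, with
$\pm f\geq2$ on the rest of $H_\pm$;
\item a homotopy $k_s:\Si\to\Si$ from the identity $k_0$ to a map $k_1$ which
is constant near $D$;
\item a function $\beta:[-3,3]\to[0,1]$, equal to $1$ on $[-2,2]$ and to $0$
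near $\pm3$.
\end{itemize}
For $s\in[0,1]$, let $c_s:M\to M$ be the identity off the collar, and on the
collar let
$$c_s(y,t)=\bigl(k_{s\beta(t)}(y),\,(1-s\beta(t))\,t\bigr).$$
As $c_s(H_\pm)\subset H_\pm$ and $\pm f\geq0$ on $H_\pm$, the map
$\Psi_s=(c_s,sf)$ takes its values in $W$. So $\xi=\Psi_0^*\widehat\cF$ is
homotopic to $\Psi_1^*\widehat\cF$.

The latter structure equals $\cE(f)$ where $\vert f\vert>1$. On
$\Si\times[-2,2]$ we have $\Psi_1(y,t)=(k_1(y),t)$. Hence $\widehat\cF$ pulls
back there to a foliation transverse to the segments $\{y\}\times[-2,2]$, which
is horizontal for $\vert t\vert>1$ and near $D\times[-2,2]$. Its restriction
$\cS$ to $N$ is a suspension foliation, and $\Psi_1^*\widehat\cF=\cE(f)[\cS]$.
\end{proof}

\section{Lickorish's surgery}\label{surgery}

The next proposition is a special case of a result of Giroux (see
\cite[section 3]{lm1}). We derive it from two classical devices. One is surgery
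on curves which cross each page once, used by W. B. R. Lickorish to foliate
3-manifolds (\cite{lickorish}, see also \cite[chapter 10]{rolfsen}). The other
is J. Alexander's trick of throwing an arc across the binding \cite{alex}.

\begin{prop}\label{page}
Let $\Si$ be a Heegaard surface of $M$ and let $D\subset\Si$ be a disk. Then
$K=\Si\sm\Int D$ lies in the interior of a page of some open book on $M$.
\end{prop}

We start from the trivial open book with page $K$. Let $D^2\subset\C$ be the
unit disk, $S^1=\partial D^2$, and
$$M_0=(K\times S^1)\cup(\partial K\times D^2).$$
The binding is $\partial K\times\{0\}$, and the fibration $p_0$ is the argument
of the second coordinate. We identify $K$ with $K\times\{1\}$, which is
interior to a page.

\begin{lemma}\label{wind}
Let $\al_1,\dots,\al_n$ be disjoint simple closed curves in the interior of the
surface $K\times\{-1\}$, whose union does not separate it. Then $M_0$ has an
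open book with $K$ interior to a page, such that each $\al_j$ misses the
binding and crosses each page once, transversely.
\end{lemma}

\begin{proof}
By isotopy extension, it is enough to move the link $\bigcup\al_j$, within
$M_0\sm K$, into such a position with respect to $p_0$.

Since the curves do not separate, they can be joined to $\partial K\times\{-1\}$
by disjoint arcs in their complement. Push a finger of each $\al_j$ along its
arc, and then radially into the tube $\partial K\times D^2$, staying in the
same page. We get disjoint intervals $J_j\subset\partial K$ such that the link
meets $J_j\times D^2$ exactly in the arc $J_j\times\{-\frac12\}$ of $\al_j$.

Replace this arc by the helix
$\{(x,-\frac12e^{i\sigma(x)}):x\in J_j\}$, where $\sigma$ is smooth and
nondecreasing, equal to $0$ near one end of $J_j$ and to $2\pi$ near the other.
Both arcs are graphs of maps from $J_j$ to the disk of radius $\frac12$. Linear
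interpolation of these maps is an isotopy which avoids $K$ and the rest of the
link.

Along each curve, suitably parametrized by $s\in\R/2\pi\Z$, we now have
$p_0=e^{i\vartheta(s)}$ with $\vartheta'\geq0$ and $s-\vartheta(s)$ periodic.
Rotate the second coordinate of the point of parameter $s$ through the angle
$\tau\,(s-\vartheta(s))$, where $\tau>0$ is small. After this small isotopy the
angle is $(1-\tau)\vartheta(s)+\tau s$, so $p_0$ maps the curve
diffeomorphically onto $S^1$.
\end{proof}

\begin{proof}[Proof of proposition \ref{page}]
{\it 1) Reduction to a double.} The genus and the orientability of a handlebody
can be read on its boundary. So, by (F2), $M$ consists of two copies of one
handlebody $H$ glued by a diffeomorphism $\psi$ of $\Si=\partial H$, and we may
take $\psi$ orientation-preserving if $\Si$ is orientable. By (F3) we may
further assume that $\psi$ is the identity near $D$. Then $M$ is obtained from
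the double of $H$ by cutting along $K$ and regluing by $\psi\vert K$. If $K$ is
interior to a page of an open book on the double, this operation leaves the
binding untouched and respects the fibration, so it gives the required open
book on $M$. We may thus assume that $M$ is the double of $H$.

\smallskip
{\it 2) The double is obtained from $M_0$ by surgery.} The manifold $M_0$ is
the double of the half $Q$ in which the second coordinate has nonnegative
imaginary part. Up to rounding corners, $Q$ is the product $K\times[0,\pi]$. We
regard it as a collar of $K$ in $H$, with inner face $K\times\{-1\}$.

Choose $n$ disjoint meridian disks which cut $H$ into a ball, miss $D$, and are
vertical in the collar. They cross $K\times\{-1\}$ along curves
$\al_1,\dots,\al_n$ whose union does not separate it. Their parts outside $Q$
thicken to 2-handles $Z_j=D^2\times[0,1]$, attached to $Q$ along annuli
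$A_j=\partial D^2\times[0,1]$ with cores $\al_j$. What remains of $H$ is a
ball, which meets $\partial H$ along $D$ and meets $Q\cup\bigcup Z_j$ along the
complementary disk of its boundary. Removing this ball does not change the pair
$(H,K)$ up to diffeomorphism, so we may write
$$H=Q\cup Z_1\cup\dots\cup Z_n.$$

Now take doubles. The two copies of $Z_j$, glued along $D^2\times\{0,1\}$, form
a solid torus $V_j=D^2\times S^1$. The two copies of $Q$ are glued everywhere
except along the annuli $A_j$. They form $M_0$ slit open along these annuli,
which is the exterior $E$ of the link $\bigcup\al_j$ in $M_0$. Thus
$$M=E\cup V_1\cup\dots\cup V_n,\qquad K\subset\Int E.$$
A meridian of $\al_j$ runs across $A_j$ on one side of the slit and comes back
on the other. It is therefore the double of a segment $\{*\}\times[0,1]$, that
is, a longitude $\{*\}\times S^1$ of $V_j$.

\smallskip
{\it 3) The open book extends.} Give $M_0$ the open book of lemma \ref{wind},
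with fibration $p$. By uniqueness of tubular neighborhoods, we may take for $E$
the complement of thin tubes about the $\al_j$ which miss $K$ and the binding,
and which meet each page in one meridian disk. By 2), the fibers of
$p\vert\partial V_j$ are then longitudes of $V_j$. So the product structure
$V_j=D^2\times S^1$ can be chosen in such a way that $p\vert\partial V_j$ is
the projection to $\partial D^2$. Extend $p$ by the angular coordinate of
$D^2$, and add the core of each $V_j$ to the binding. This is an open book on
$M$, and $K$ is still interior to a page.
\end{proof}

\section{Homotopy in a star-shaped domain}\label{homotopy}

Let $\xi$ be a co-orientable $\Ga_1^r$-structure on $M$. Take $\Si$ from
proposition \ref{form}, any disk $D\subset\Si$, and an open book $(B,p)$ from
proposition \ref{page}, normalized so that $p=1$ on $K$. As $K$ is connected
and $\Si$ is two-sided, there is a vector field transverse to $\Si$ along which
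$\arg p$ has derivative $1$ near $K$. For small $\ep>0$, its flow at time
$\ep t$ defines a collar $\Si\times[-3,3]$ such that
$$p=e^{i\ep t}\quad\text{on }N=K\times[-2,2].$$
For this collar, proposition \ref{form} provides $f$ and $\cS$ such that $\xi$
is homotopic to $\cE(f)[\cS]$.

It remains to compare $\cE(f)$ with an open book foliation. In \cite{lm1} this
takes two homotopies, one pulled back from an annulus and one from a disk. We
merge these two targets into the open set
$$Y=\{(w,z)\in\C\times\R:\ w\neq0\ \text{ or }\ \vert z\vert<1\},$$
which is star-shaped about the origin. Let $u:\R\to\R$ be smooth, zero on
$[-1,1]$, positive elsewhere, and equal to $1$ near $2$. The form
$$\omega=\ep\,dz+u(z)\,d(\arg w)$$
is smooth on $Y$ and satisfies $\omega\wedge d\omega=0$. It defines a foliation
$\cR$ transverse to the vertical lines.

\begin{lemma}\label{maps}
There are smooth maps $\Phi_0,\Phi_1:M\to Y$, which coincide on $N$, such that
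$\Phi_0^*\cR=\cE(f)$ and $\Phi_1^*\cR$ is an open book foliation $\cO$ for
$(B,p)$, with tubes disjoint from $N$.
\end{lemma}

\begin{proof}
Set $\Phi_0=(e^{i\ep f},2)$. For small $z$, the map
$(x,z)\mapsto(e^{i\ep f(x)},2+z)$ pulls $\omega$ back to $\ep\,d(f+z)$. Hence
$\Phi_0^*\cR=\cE(f)$.

Choose a tube $B\times D^2$ disjoint from $N$, with coordinates
$(e^{ix},\rho e^{i\theta})$ on each component, such that $p=e^{i\theta}$. Let
$\zeta=\zeta(\rho)\in[-2,2]$ be smooth, equal to $-2$ near $\rho=0$ and to $2$
near $\rho=1$, with $\zeta'>0$ wherever $\vert\zeta\vert<2$. Let $m=m(\rho)$ be
smooth, equal to $0$ where $\zeta\leq-1$ and to $1$ where $\zeta\geq1$. Define
$$\Phi_1=\bigl((1-m)e^{ix}+m\,e^{i\theta},\ \zeta\bigr)\ \text{ in the tube},
\qquad\Phi_1=(p,2)\ \text{ elsewhere}.$$
This map is smooth and agrees with $\Phi_0$ on $N$. Its first component can
vanish only where $\vert\zeta\vert<1$, so it takes its values in $Y$. Off the
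tube $\Phi_1^*\omega=d(\arg p)$, while in the tube
$$\Phi_1^*\omega=
\begin{cases}
\ep\,d\zeta+u(\zeta)\,dx&\text{where }\zeta\leq-1,\\
\ep\,d\zeta&\text{where }\vert\zeta\vert\leq1,\\
\ep\,d\zeta+u(\zeta)\,d\theta&\text{where }\zeta\geq1.
\end{cases}$$
This form has no zero. The three lines describe, in order, a Reeb component, a
layer of toric leaves, and the pages spiraling towards that layer.
\end{proof}

\begin{proof}[Proof of theorem \ref{model}]
Let $N_0\subset\Int N$ be a compact set off which $\cS$ is horizontal. Let
$\eta:M\to[0,1]$ be smooth, supported in $N$, and equal to $1$ near $N_0$.
Since $Y$ is star-shaped, the maps
$$(1-s+s\eta)\,\Phi_j,\qquad s\in[0,1],\quad j=0,1,$$
take their values in $Y$. They join $\Phi_j$ to $\eta\Phi_j$ and do not depend
on $s$ near $N_0$. Moreover $\eta\Phi_0=\eta\Phi_1$, because $\Phi_0=\Phi_1$ on
$N$. Pulling back $\cR$, we get a homotopy from $\cE(f)$ to $\cO$ which is
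stationary near $N_0$. Inserting $\cS$ turns it into a homotopy from
$\cE(f)[\cS]$ to $\cO[\cS]$. Therefore $\xi$ is homotopic to $\cO[\cS]$, which
is an open book foliation modified by suspension.
\end{proof}

\end{document}
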